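\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\I}{^{(\infty)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ucp}{UCP}
\DeclareMathOperator{\ccp}{CCP}
\DeclareMathOperator{\OpSys}{OpSys}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Duality for operator systems without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

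\begin{abstract}
Kennedy, Kim and Manor proved that possibly nonunital operator systems are dual to pointed compact nc (noncommutative) convex sets. We show that the convex structure can be removed from this duality. Operator systems are dual to an explicit class of flows of the unitary group of $\ell^2$, with all pointed continuous equivariant maps as morphisms.

We then divide out the group action. The completely positive complete contractions from an operator system into $\B(\ell^2)$, taken up to weak equivalence, form a topological space. We prove that this space, together with the single map $x\mapsto x/2$, determines the operator system up to isomorphism or anti-isomorphism. For systems of dimension at least two we find all homeomorphisms between these spaces. In particular, a unital C*-algebra is determined up to isomorphism or anti-isomorphism by the topological space alone.
\end{abstract}

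\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An operator system in the sense of Werner \cite{Wer} is, up to isomorphism, a closed self-adjoint space of Hilbert space operators with its matrix norms and matrix order. It need not have a unit. Webster and Winkler \cite{WW} and Davidson and Kennedy \cite{DK} showed that the unital ones are dual to compact matrix convex sets and compact nc convex sets respectively.

Kennedy, Kim and Manor \cite[Theorem 4.9]{KKM} extended this to all operator systems. Their dual object for $S$ is the nc quasistate space $\sqcup_n\ccp(S,\M_n)$ of completely contractive, completely positive maps, with the zero map as base point. It carries a grading, a topology, direct sums and compressions, and morphisms must respect all of them.

In this paper we will show that much less is needed. Fix $H=\ell^2(\N)$. For an operator system $S$, separable or not, we keep only the single level
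\[
Q(S)=\ccp(S,\B(H)).
\]
We regard it as a compact space in the point-weak* topology, on which the unitary group of $H$ acts by conjugation.

To describe the spaces that arise, call a nonempty set $X\subseteq(\B(H)_h)^I$ of self-adjoint tuples an \emph{operator flow} if it is invariant under simultaneous unitary conjugation and compact in the product of the weak* topologies. Call it a \emph{quasistate flow} if $0\in X$ and the following hold.
\begin{enumerate}
\item[(Q1)] $X$ is \emph{weakly mixing}, meaning that the action on every finite power of $X$ is topologically transitive.
\item[(Q2)] If $y$ is a compression of $x\oplus(-x)$ for some $x\in X$, and $y/2\in X$, then $y\in X$.
\end{enumerate}
A morphism of quasistate flows is any continuous equivariant map that preserves $0$. We assume neither that the objects are convex nor that the morphisms are affine. The following strengthening of the duality in \cite{KKM} is proved in Section \ref{sec:duality}.

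\begin{introtheorem}\label{A}
For an operator system $S$, every continuous equivariant map $Q(S)\to\B(H)$ that vanishes at $0$ is evaluation at a unique element of $S$. The functor $Q$ is a dual equivalence between the category $\OpSys$ of operator systems and the category of quasistate flows.
\end{introtheorem}

Our main result dispenses with the group action as well. Say that two points of $Q(S)$ are \emph{weakly equivalent} if their unitary orbits have the same closure. The \emph{quasispectrum} $\Omega(S)$ is the set of weak equivalence classes with the quotient topology. It is the $T_0$ quotient of the orbit space. We call $[x]\mapsto[x/2]$ the \emph{halving map}. We write $S^\op$ for the opposite of $S$ and $x^t$ for the transpose of $x$.

\begin{introtheorem}\label{B}
Let $S$ and $T$ be operator systems. Then $T$ is isomorphic to $S$ or to $S^\op$ if and only if there is a homeomorphism $\Omega(S)\to\Omega(T)$ that intertwines the halving maps. If $\dim S\geq2$, then every such homeomorphism is either $[x]\mapsto[x\circ\varphi]$ for an isomorphism $\varphi:T\to S$, or $[x]\mapsto[x^t\circ\varphi]$ for an isomorphism $\varphi:T\to S^\op$.
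\end{introtheorem}

We also determine exactly what the topology remembers by itself. It remembers the matrix order of the unitization $S^\sharp$, up to passing to the opposite, and it forgets the unit.

\begin{introtheorem}\label{C}
For operator systems $S$ and $T$, the following are equivalent:
\begin{enumerate}
\item The spaces $\Omega(S)$ and $\Omega(T)$ are homeomorphic.
\item Some homeomorphism $Q(S)\to Q(T)$ maps orbits onto orbits.
\item There is a complete order isomorphism $\varphi$, not necessarily unital, from $T^\sharp$ onto $S^\sharp$ or onto $(S^\sharp)^\op$.
\end{enumerate}
The equivalence also holds if we require that the homeomorphisms preserve $0$ and that $\varphi(T)=S$.
\end{introtheorem}

For C*-algebras the choice of unit is immaterial, and we obtain a classification of Gelfand type.

\begin{introtheorem}\label{D}
C*-algebras $A$ and $B$ are isomorphic or anti-isomorphic if and only if there is a homeomorphism $\Omega(A)\to\Omega(B)$ that preserves $0$. If both algebras are unital, then the condition on $0$ can be omitted.
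\end{introtheorem}

These three theorems follow from Theorem \ref{main}, which is proved in Sections \ref{sec:spectrum} and \ref{sec:homeo} for arbitrary compact nc convex sets of dimension at least two. In Section \ref{sec:class} we deduce them and show that Theorem \ref{B} is sharp in three respects. The opposite cannot be excluded, the halving map cannot be omitted, and $H$ cannot be replaced by finite dimensional spaces.

We now discuss related work. The unital duality has been carried over to real scalars \cite{BM}, and compact nc convex sets have been characterized abstractly \cite{BP}. These results retain the convex structure. In \cite{KKM} a pair $(K,z)$ is called pointed if it is the nc quasistate space of its own system of affine functions vanishing at $z$. This is an extension property, for which there are criteria due to Russell \cite{Rus} and to Chatzinikolaou, Kakariadis, Kim and Paraskevas \cite{CKKP}. Condition (Q2) is a dual form of such criteria. It rests on a description of the dual unit ball that also appears in \cite[Section 4]{HKM}.

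The first assertion of Theorem \ref{A} is in the spirit of Takesaki--Bichteler duality \cite{Tak,Bic} and of Hadwin's decomposable functions \cite{Had78}, where compatibility with direct sums is assumed. The closest precedents that we know for Theorems \ref{B}--\ref{D} recover a C*-algebra from its state space with the convex structure and an orientation \cite{AHS}, or from its pure states with their uniform structure, transition probabilities and an orientation \cite{Shu}. Here segments, eigenvalues and transition probabilities must all be extracted from a topology. Once this is done, we use the triple product from Bargmann's proof of Wigner's theorem \cite{Bar}.

\section{Preliminaries}

In this section we fix notation and collect some facts about closures of unitary orbits.

\subsection{Operator systems}

Operator systems are complete, and completely positive maps are required to preserve adjoints. The morphisms of $\OpSys$ are the completely contractive, completely positive maps. The opposite $S^\op$ is the space $S$ in which a matrix $(s_{ij})$ is given the norm and the positivity of $(s_{ji})$. Thus $Q(S^\op)=\{x^t:x\in Q(S)\}$, where $x^t(s)=x(s)^t$.

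For a unital operator system $R$ with nc state space $K$, we use the levels $K_n=\ucp(R,\M_n)$ for $n\in\N$ and $K_\infty=\ucp(R,\B(H))$. The set $K_\infty$ determines the matrix norms and cones of $R$. By Kadison's representation theorem, every continuous affine function on $K_1$ is evaluation at a unique element of $R$.

We need the following from \cite[Proposition 4.4 and Theorem 4.5]{KKM}. If $K$ is the nc state space of $S^\sharp$, then restriction to $S$ identifies $K_\infty$ with $Q(S)$. Moreover, $S$ is the kernel of the state $z\in K_1$ corresponding to $0$, with the norms and cones inherited from $S^\sharp$.

For $c\in K_1$ and an operator $b$, let $c\otimes b$ be the map $s\mapsto c(s)b$. Put $c^{(n)}=c\otimes1_n$ and $c\I=c\otimes1_H$. A \emph{compression} of $x$ is $v^*xv$ for an isometry $v$. The compression to the first $n$ coordinates is denoted by $x_{[n]}$. Infinite dimensional direct sums are transported to $H$ by a unitary, whose choice will not matter.

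\subsection{Weak containment}

For a tuple $x$ of operators on $H$, such as a point of $K_\infty$, let $O(x)$ be the closure of its unitary orbit. Write $y\prec x$ if $y\in O(x)$, and $y\approx x$ if $O(y)=O(x)$. The facts in this subsection belong to the standard theory of approximate compressions and essential numerical ranges (compare \cite{FSW,Had87}).

Every isometry $\C^n\to H$ extends to a unitary on $H$. Hence $y\prec x$ if and only if every $y_{[n]}$ is a limit of compressions of $x$. Similarly, if $v$ is an isometry on $H$ and $u_n$ is a unitary that agrees with $v$ on the first $n$ basis vectors, then
\begin{equation}\label{iso}
u_n^*bu_n\to v^*bv\quad\text{weak* for every }b\in\B(H).
\end{equation}

\begin{lemma}\label{absorb}
For $x\in K_\infty$, the set $W_e(x)=\{c\in K_1:c\I\prec x\}$ is nonempty, and $x\oplus c\I\prec x$ for $c\in W_e(x)$. For every $c\in K_1$, the point $x\oplus c\I$ is a least upper bound of $x$ and $c\I$ with respect to $\prec$.
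\end{lemma}

\begin{proof}
Call $c$ essential if, for each closed subspace of finite codimension, $c$ is a limit of states $\xi^*x\xi$ with $\xi$ a unit vector in that subspace. Essential states exist by compactness. Every $c\in W_e(x)$ is essential, since a subspace of large dimension meets a given subspace of finite codimension.

Let $c$ be essential. Given a finite dimensional $F\subseteq H$ and $s_1,\dots,s_m\in R_h$, choose a unit vector $\xi$ orthogonal to $F+\sum_jx(s_j)F$ such that each $\xi^*x(s_j)\xi$ is close to $c(s_j)$. Repeating this with $F+\C\xi$, and so on, gives $x\oplus c\I\prec x$. In particular $c\in W_e(x)$.

Finally, if $x\prec w$ and $c\I\prec w$, then $x\oplus c\I\prec w\oplus c\I\prec w$.
\end{proof}

\begin{lemma}\label{closure}
Let $x\in K_n$ and $a,c\in K_1$. Then $O(x\oplus a\I\oplus c\I)$ consists of the points
\begin{equation}\label{form}
\alpha^*x\alpha+a\otimes\beta+c\otimes(1-\alpha^*\alpha-\beta),
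\end{equation}
where $\alpha:H\to\C^n$, $\beta\geq0$ and $\alpha^*\alpha+\beta\leq1$. The sets $O(x\oplus c\I)$ and $O(a\I\oplus c\I)$ are obtained by requiring $\beta=0$ and $\alpha=0$ respectively.
\end{lemma}

\begin{proof}
These points are exactly the compressions of the direct sum to $H$. Since $\C^n$ is finite dimensional, \eqref{form} is jointly continuous in all its variables when $\alpha$ and $\beta$ carry the weak operator topology. So they form a compact invariant set, and \eqref{iso} completes the proof.
\end{proof}

\section{Categorical duality}\label{sec:duality}

In this section we will prove Theorem \ref{A}, treating first the morphisms and then the objects.

\subsection{Equivariant functions}

\begin{proposition}\label{functions}
Let $R$ be a unital operator system with nc state space $K$. Every equivariant map $f:K_\infty\to\B(H)$ that is continuous for the weak* topology is evaluation at a unique element of $R$.
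\end{proposition}

\begin{proof}
By equivariance, $f$ is well defined on maps acting on any separable infinite dimensional Hilbert space. By \eqref{iso}, $f(v^*xv)=v^*f(x)v$ for every isometry $v$ between such spaces.

The operator $f(c\I)$ commutes with all unitaries, so it is a scalar $f_1(c)$, and $f_1$ is continuous on $K_1$. Likewise $f(x\otimes1_H)=b\otimes1_H$ for some $b$, and compressing to a copy of $H$ shows that $b=f(x)$. Compressing instead to $\xi\otimes H$, for a unit vector $\xi$, gives
\begin{equation}\label{vector}
\xi^*f(x)\xi=f_1(\xi^*x\xi).
\end{equation}
The operator $f(a\I\oplus c\I)$ commutes with $1\oplus(-1)$, so it equals $f_1(a)1\oplus f_1(c)1$. Now \eqref{vector} shows that $f_1$ is affine. Hence $f_1$ is evaluation at a unique $s\in R$, and \eqref{vector} gives $f(x)=x(s)$.
\end{proof}

\subsection{Quasistate flows}

For an operator flow $X$, let $X_n=\{x_{[n]}:x\in X\}$. These compact sets are closed under compressions, and a tuple $x$ lies in $X$ if and only if $x_{[n]}\in X_n$ for all $n$. Each coordinate is bounded on $X$ by compactness.

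\begin{proposition}\label{mixing}
An operator flow $X$ is weakly mixing if and only if it is closed under finite direct sums.
\end{proposition}

\begin{proof}
If $X$ is closed under direct sums, then so is each operator flow $X^N$. For $x,y\in X^N$, the orbit of $x\oplus y$ meets every neighbourhood of $x$ and every neighbourhood of $y$ by \eqref{iso}. So $X^N$ is topologically transitive.

Conversely, let $X$ be weakly mixing, and let $a\in X_m$ and $b\in X_n$. We must show that $a\oplus b\in X_{m+n}$. By compactness we may project onto finitely many coordinates, so assume that $I$ is finite.

Choose isometries $v_1,\dots,v_N:\C^m\to H$ with orthogonal ranges and an isometry $w:\C^n\to H$. Transitivity of $X^N$ provides $x_1,\dots,x_N\in X$ and a single unitary $u$ such that
\[
\|v_j^*x_jv_j-a\|<1/N,\qquad\|w^*u^*x_juw-b\|<1/N\qquad(1\leq j\leq N).
\]
In the Hilbert--Schmidt norm, $\sum_j\|v_j^*uw\|_2^2\leq n$. So for some $j$ the operator $g=(v_j\ \ uw)$ satisfies $\|g^*g-1\|\leq\sqrt{n/N}$. Compress $x_j$ by the isometry $g(g^*g)^{-1/2}$ and let $N\to\infty$. A cluster point is an element of $X_{m+n}$ with diagonal blocks $a$ and $b$.

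By iteration, for each $k$ some element of $X_{m+kn}$ has diagonal blocks $a,b,\dots,b$. The Hilbert--Schmidt norm of its first block row is bounded independently of $k$. Hence one of the off-diagonal blocks in that row has norm $O(k^{-1/2})$. Compress to the two corresponding diagonal positions and let $k\to\infty$ to obtain $a\oplus b\in X_{m+n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Proposition \ref{functions} for $S^\sharp$. Regard $Q(S)$ as a set of tuples indexed by $S_h$. It satisfies (Q1) by Proposition \ref{mixing}. It satisfies (Q2) because a compression of $x\oplus(-x)$ is completely contractive, and $y$ is completely positive if $y/2$ is.

Let $\theta:Q(T)\to Q(S)$ be a morphism. By the first assertion, for $s\in S$ there is a unique $\varphi(s)\in T$ with $\theta(y)(s)=y(\varphi(s))$ for all $y$. Since $y\circ\varphi\in Q(S)$ for all $y\in Q(T)$, the map $\varphi$ is a morphism. So $Q$ is fully faithful.

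Now let $X$ be a quasistate flow, and let $S$ be the closed span of the coordinate functions in the C*-algebra $A=\ell^\infty(X,\B(H))$. Evaluation embeds $X$ continuously and equivariantly in $Q(S)$. It remains to show that $\ccp(S,\M_n)\subseteq X_n$.

By Proposition \ref{mixing}, $(X_n)$ is a compact matrix convex set containing $0$. The Effros--Winkler theorem \cite[Theorem 5.4]{EW} states that a tuple outside such a set violates a finite linear matrix inequality $\sum_i\gamma_i\otimes x_i\leq1$ that holds on the set. Hence every unital completely positive map $A\to\M_n$ restricts to a point of $X_n$.

Let $y:S\to\M_n$ be a self-adjoint complete contraction. By Wittstock's extension and decomposition theorems \cite[Chapter 8]{Pau}, $y$ is the restriction of $y_+-y_-$, where $y_\pm:A\to\M_n$ are completely positive and $y_+(1)+y_-(1)\leq1$. Write $y_\pm=\alpha_\pm x_\pm\alpha_\pm$, with $\alpha_\pm=y_\pm(1)^{1/2}$ and $x_\pm$ unital and completely positive. Then $y\oplus0\I$ is a compression of $x\oplus(-x)$ for $x=x_+|_S\oplus x_-|_S\oplus0\I\in X$. By (Q2), $y/2\in X_n$ implies $y\in X_n$.

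It follows by induction that the convex cone $C=\bigcup_k2^kX_n$ meets the unit ball of $\operatorname{CB}(S,\M_n)$ exactly in the compact set $X_n$. By the Krein--\v Smulian theorem, $C$ is weak* closed. Suppose that $y\in\ccp(S,\M_n)$ is not in $C$. Then there is a self-adjoint $(s_{ij})\in\M_n(S)$ with
\[
\sum_{i,j}y(s_{ij})_{ij}<0\leq\sum_{i,j}w(s_{ij})_{ij}\qquad\text{for all }w\in C.
\]
The cone $C$ contains $\alpha^*x\alpha$ for all $x\in X$ and all $\alpha:\C^n\to H$. So the second inequality says that $(s_{ij})\geq0$, and then the first contradicts the complete positivity of $y$. Therefore $y\in C$, and hence $y\in X_n$.
\end{proof}

\section{The quasispectrum}\label{sec:spectrum}

In this section and the next, $R$ and $R'$ are unital operator systems with nc state spaces $K$ and $L$. We will recover the order of $R$ and the eigenvalues of the operators $x(s)$ from the following space.

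\begin{definition}
The \emph{quasispectrum} of $K$ is the quotient space $\Omega(K)=K_\infty/\!\approx$. For $R=S^\sharp$ it is $\Omega(S)$.
\end{definition}

The closed subsets of $\Omega(K)$ correspond to the closed invariant subsets of $K_\infty$. In particular, $y\prec x$ if and only if $[y]$ is in the closure of $\{[x]\}$. So a homeomorphism $h:\Omega(K)\to\Omega(L)$ preserves $\prec$ and least upper bounds. We write $h(x)$ for any representative of $h([x])$.

\subsection{Changing the unit}

For an order unit $e\in R$, let $R_e$ be the unital operator system with the matrix cones of $R$ and the unit $e$. Let $K^e$ be its nc state space.

\begin{proposition}\label{cholesky}
There is a homeomorphism $\Pi:K_\infty\to K^e_\infty$ that maps orbits onto orbits, such that $\Pi(x)$ is unitarily equivalent to $x(e)^{-1/2}\,x\,x(e)^{-1/2}$.
\end{proposition}

\begin{proof}
Square roots are not weak* continuous, so we use triangular factorization. For positive invertible $b\in\B(H)$, apply the Gram--Schmidt process to the standard basis with respect to $\langle b\,\cdot,\cdot\rangle$. This gives the unique invertible upper triangular operator $g(b)$ with positive diagonal such that $g(b)^*bg(b)=1$. Its first $n$ columns depend continuously on $b_{[n]}$. Hence
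\[
\Pi(x)=g(x(e))^*\,x\,g(x(e))
\]
is continuous. By uniqueness, the same construction with $1$ and $e$ interchanged is its inverse.

If two unital maps satisfy $y=g^*xg$ with $g$ invertible, then $g$ is unitary. The remaining assertions follow from this.
\end{proof}

\subsection{Closed points}

We will use the local fundamental theorem of projective geometry \cite{Shi,AFM}. For $d\geq2$, a continuous injection from an open convex subset of $\R^d$ into $\R^d$ that maps segments onto segments is the restriction of a projective transformation.

\begin{proposition}\label{projective}
A homeomorphism $h:\Omega(K)\to\Omega(L)$ induces a homeomorphism $h_1:K_1\to L_1$ with $h(c\I)=h_1(c)\I$. If $\dim R\geq3$, then there is an order isomorphism $\varphi:R'\to R$ such that
\[
h_1(c)=\frac{c\circ\varphi}{c(\varphi(1))}\qquad(c\in K_1).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{absorb}, the closed points of $\Omega(K)$ are the classes $[c\I]$. They form a subspace homeomorphic to $K_1$, and this defines $h_1$. The least upper bound of $a\I$ and $c\I$ is $a\I\oplus c\I$, and $W_e(a\I\oplus c\I)=[a,c]$ by Lemma \ref{closure}. Hence $h_1([a,c])=[h_1(a),h_1(c)]$. It follows that $h_1$ maps each polytope onto a polytope, necessarily of the same dimension.

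Let $P\subseteq K_1$ be a polytope of dimension at least two. By the theorem quoted above, there is an injective linear map $\Lambda:\operatorname{span}_\R P\to(R')^*$ such that
\begin{equation}\label{lift}
\Lambda c=\mu(c)h_1(c),\qquad\mu(c)=(\Lambda c)(1)>0,
\end{equation}
on the relative interior of $P$. By continuity and injectivity, this holds on all of $P$. The map $\Lambda$ is unique up to a positive scalar. Normalizing at one point, we can glue these maps over the polytopes containing a fixed triangle. This gives a linear bijection $\Lambda:\operatorname{span}_\R K_1\to\operatorname{span}_\R L_1$ that satisfies \eqref{lift} on $K_1$.

The function $\mu$ is continuous. Indeed, for fixed $a\in K_1$,
\[
h_1\Big(\frac{a+c}2\Big)-h_1(a)=\frac{\mu(c)}{\mu(a)+\mu(c)}\big(h_1(c)-h_1(a)\big),
\]
and evaluating at an element of $R'$ that separates $h_1(c_0)$ from $h_1(a)$ gives continuity at any $c_0\neq a$.

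So for $s\in R'$ the affine function $c\mapsto(\Lambda c)(s)$ is continuous, and defines an element $\varphi(s)\in R$. The map $\varphi$ is positive, and $\Lambda^{-1}$ provides a positive inverse in the same way.
\end{proof}

\subsection{Eigenvalues}

Call $h$ \emph{normalized} if $R$ and $R'$ have the same underlying order unit space, so that $K_1=L_1$, and $h_1$ is the identity. In this case we can compare points of $K_\infty$ and $L_\infty$, and their transposes, by $\prec$. If $h$ is normalized, then so are $h^{-1}$ and $x\mapsto h(x)^t$. By Lemma \ref{absorb},
\begin{equation}\label{join}
h(x\oplus c\I)\approx h(x)\oplus c\I\qquad(x\in K_\infty,\ c\in K_1).
\end{equation}

For self-adjoint $b\in\B(H)$, let $\lambda_k(b)$ be the supremum of the least eigenvalue of $v^*bv$ over all isometries $v:\C^k\to H$. Thus $\lambda_k(b)>r$ if and only if the spectral projection of $b$ for $(r,\infty)$ has rank at least $k$. If $y\prec x$, then $\lambda_k(y(s))\leq\lambda_k(x(s))$ for $s\in R_h$.

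\begin{lemma}\label{multiplicity}
If $h$ is normalized, then $h(a^{(k)}\oplus c\I)\approx a^{(k)}\oplus c\I$ for all $a,c\in K_1$ and $k\in\N$.
\end{lemma}

\begin{proof}
Assume $a\neq c$. By \eqref{join}, $h$ induces an automorphism of the ordered set of classes $[x]$ with $x\prec a\I\oplus c\I$ and $W_e(x)=\{c\}$. These $x$ are the points $a\otimes b+c\otimes(1-b)$ for compact positive contractions $b$. If two such operators satisfy $\lambda_j(b')\leq\lambda_j(b)$ for all $j$, then $b'$ is a compression of $b\oplus0\I$, so $b'\prec b$ by Lemma \ref{absorb}. Hence this ordered set is the lattice of nonincreasing null sequences in $[0,1]$, ordered termwise.

We claim that a sequence has at most $k$ nonzero terms if and only if, among any $k+1$ sequences below it, one is dominated by the supremum of the others. If there are at most $k$ nonzero terms, then $k$ of the sequences suffice to attain all the termwise maxima. Otherwise, choose small $t_1>\dots>t_{k+1}>0$ and let the $j$th sequence be $j$ copies of $t_j$ followed by zeros. None of these is dominated by the supremum of the others.

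So every automorphism fixes the largest sequence with at most $k$ nonzero terms, which corresponds to $a^{(k)}\oplus c\I$.
\end{proof}

\begin{proposition}\label{eigen}
If $h$ is normalized, then $\lambda_k(h(x)(s))=\lambda_k(x(s))$ for all $x\in K_\infty$, $s\in R_h$ and $k\in\N$. In particular, if $x(s)$ has finite rank, then $h(x)(s)$ has finite rank and the same nonzero eigenvalues, with multiplicity.
\end{proposition}

\begin{proof}
Let $r>\min_{c\in K_1}c(s)$. We claim that $\lambda_k(x(s))>r$ if and only if there are $a,c_0,\dots,c_m\in K_1$ with $a(s)>r$, $c_i(s)\leq r$ and
\begin{equation}\label{test}
a^{(k)}\oplus c_0\I\prec x\oplus c_0\I\oplus\dots\oplus c_m\I.
\end{equation}
By \eqref{join} and Lemma \ref{multiplicity}, this condition holds for $x$ if and only if it holds for $h(x)$. So the claim gives the first assertion. The second follows by applying the first to $s$ and $-s$.

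If \eqref{test} holds, then the right side, evaluated at $s$, has a spectral projection for $(r,\infty)$ of rank at least $k$. Only $x(s)$ contributes to this projection.

Conversely, replace $s$ by $s-r$ so that $r=0$, and let $y\in K_k$ be a compression of $x$ with $y(s)$ positive definite. Choose a polytope $P\subseteq K_1$ on which $s$ takes both signs and whose affine hull contains every state $\xi^*y\xi$. Let $c_1,\dots,c_m$ be the vertices of $\{c\in P:c(s)=0\}$, and let $c_0$ be their average. Choose $a_0\in P$ with $a_0(s)>0$, and put $\alpha=a_0(s)^{1/2}y(s)^{-1/2}$.

Restrict all maps to $\ker c_0$. There the entries of $a_0^{(k)}-\alpha y\alpha$ lie in the span of $P$ and vanish at $s$, so they lie in the span of $c_1,\dots,c_m$. Hence
\[
a_0^{(k)}-\alpha y\alpha=\sum_{i=1}^mc_i\otimes\beta_i\quad\text{on }\ker c_0
\]
for self-adjoint $\beta_i\in\M_k$. Since $\sum_{i=1}^mc_i=0$ on $\ker c_0$, we may add a common scalar to the $\beta_i$ and make them positive.

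For small $\epsilon>0$, put $a=\epsilon a_0+(1-\epsilon)c_0$. Then $a(s)>0$ and
\[
a^{(k)}=\epsilon\,\alpha y\alpha+\sum_{i=1}^mc_i\otimes\epsilon\beta_i+c_0\otimes\Big(1-\epsilon\alpha^2-\epsilon\sum_{i=1}^m\beta_i\Big),
\]
because the two sides agree on $\ker c_0$ and at $1$. So $a^{(k)}$ is a compression of $y\oplus c_0^{(k)}\oplus\dots\oplus c_m^{(k)}$, and \eqref{test} follows.
\end{proof}

\section{Homeomorphisms of quasispectra}\label{sec:homeo}

In this section we will determine all homeomorphisms $\Omega(K)\to\Omega(L)$. A tuple of matrices is not determined by the eigenvalues of its linear combinations, so Proposition \ref{eigen} is only a first step. The missing information comes from the way in which these eigenvalues change at nearby points of the orbit closure.

\subsection{Matrix points}

\begin{lemma}\label{wigner}
Let $N$ be a finite dimensional real vector space, and let $x,y:N\to(\M_n)_h$ be linear. Suppose that $\det(t-x(s))$ and $\det(t-y(s))$ are the same polynomial $\chi(t,s)$, and that $\chi$ is irreducible over $\C$. Suppose also that, as $\rho$ ranges over the density matrices, the rational functions
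\[
\tr\big(\rho(t-x(s))^{-1}\big)\qquad\text{and}\qquad\tr\big(\rho(t-y(s))^{-1}\big)
\]
range over the same set. Then $y$ is unitarily equivalent to $x$ or to $x^t$.
\end{lemma}

\begin{proof}
Since $\chi$ is irreducible, $x(s)$ has simple spectrum for all $s$ in some open ball $U\subseteq N$. For $s\in U$, let $p(s)$ and $q(s)$ be the eigenprojections of $x(s)$ and $y(s)$ for their largest eigenvalue $\lambda(s)$. They have rank one and are real analytic in $s$. Shrink $U$ so that no two of the $p(s)$ are orthogonal.

Taking residues at $t=\lambda(s)$, we see that the functions $\tr(\rho\,p(\cdot))$ and $\tr(\rho\,q(\cdot))$ range over the same set. Therefore
\[
\Big\|\sum_jp_j\Big\|=\Big\|\sum_jq_j\Big\|,\qquad p_j=p(s_j),\quad q_j=q(s_j),
\]
for every finite family $(s_j)$ in $U$. Since $\|p_1+p_2\|=1+\tr(p_1p_2)^{1/2}$, we get $\tr(p_ip_j)=\tr(q_iq_j)$.

The positive matrices $p_1+p_2+p_3$ and $q_1+q_2+q_3$ have rank at most three. They have the same largest eigenvalue, the same trace and the same trace of the square. So they have the same eigenvalues. Comparing the traces of their cubes shows that
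\[
\tau=\tr(p_1p_2p_3)\qquad\text{and}\qquad\tau'=\tr(q_1q_2q_3)
\]
have the same real part. They also have the same modulus, since $|\tau|^2=\prod_{i<j}\tr(p_ip_j)$. Thus $(\tau-\tau')(\tau-\overline{\tau'})=0$ on $U^3$, and by analyticity one factor vanishes identically. Replacing $y$ by $y^t$ if necessary, we may assume that $\tau=\tau'$.

Fix $s_1\in U$ and unit vectors $\xi$ and $\eta$ in the ranges of $p(s_1)$ and $q(s_1)$. The identity $\tau=\tau'$ says that the families of nonzero vectors $(p(s)\xi)_{s\in U}$ and $(q(s)\eta)_{s\in U}$ have the same inner products. After conjugating $y$ by a unitary, we therefore have $p=q$ on $U$. So the matrix polynomial
\[
F(t,s)=(y(s)-x(s))\operatorname{adj}(t-x(s))
\]
vanishes at $(\lambda(s),s)$ for all $s\in U$. Its entries have degree less than $n$ in $t$. A nonzero entry would be coprime to $\chi$, and could not share a root with $\chi(\cdot,s)$ for every $s\in U$. Hence $F=0$, and $y=x$.
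\end{proof}

Say that $x\in K_n$ has \emph{irreducible determinant} if there are $s_1,s_2\in R_h$ for which $\det(t_0+t_1x(s_1)+t_2x(s_2))$ is irreducible over $\C$.

\begin{lemma}\label{key}
Let $h$ be normalized and let $x\in K_n$ have irreducible determinant. Suppose that $a\in K_1$ and $s_0\in R_h$ are such that $a(s_0)=0$ and $x(s_0)$ is positive definite.
\begin{enumerate}
\item We have $h(x\oplus a\I)\approx x\oplus a\I$ or $h(x\oplus a\I)\approx x^t\oplus a\I$.
\item The same holds with $c\in K_1$ in place of $a$, provided that $x(s)$ is invertible for some $s\in R_h$ with $a(s)=c(s)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N=\{s\in R_h:a(s)=0\}$ and $w=h(x\oplus a\I)$. By Proposition \ref{eigen}, for $s\in N$ the operator $w(s)$ has rank at most $n$ and the same nonzero eigenvalues as $x(s)$. In particular $w(s_0)$ is positive of rank $n$. With respect to its range, write
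\[
w(s_0)=\begin{bmatrix}A_0&0\\0&0\end{bmatrix},\qquad w(s)=\begin{bmatrix}A&B\\B^*&D\end{bmatrix}.
\]
Since $w(s_0+ts)$ has rank at most $n$, its Schur complement vanishes. That is, $D=tB^*(A_0+tA)^{-1}B$ for small $t\neq0$. It follows that $D=0$ and $B^*A_0^{-1}B=0$, so $B=0$. Thus we may take $w=y\oplus a\I$, where $y\in L_n$ and
\[
\det(t-y(s))=\det(t-x(s))\qquad(s\in N).
\]
So $x$ and $y$ have the same kernel in $N$, and they factor through a finite dimensional quotient. There the above polynomial is irreducible, since it is homogeneous, monic in $t$, and has an irreducible restriction.

Let $\rho$ be a density matrix, let $\epsilon>0$, and put $b=1+\epsilon\rho$. By Lemma \ref{closure}, there is $x'\prec x\oplus a\I$ that equals $b^{-1/2}xb^{-1/2}\oplus0$ on $N$. Then $h(x')\prec y\oplus a\I$, so $h(x')=\alpha^*y\alpha$ on $N$ for a contraction $\alpha:H\to\C^n$. Proposition \ref{eigen} at $s_0$ shows that $\alpha$ has rank $n$. Write $b'=(\alpha\alpha^*)^{-1}=1+\epsilon\rho_\epsilon$ with $\rho_\epsilon\geq0$. The same proposition gives
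\[
\det(t-b^{-1}x(s))=\det(t-(b')^{-1}y(s))\qquad(s\in N).
\]
Taking $t=0$ and $s=s_0$ yields $\det b=\det b'$. Therefore
\begin{equation}\label{det}
\det(t-x(s)+\epsilon t\rho)=\det(t-y(s)+\epsilon t\rho_\epsilon).
\end{equation}
Moreover $1+\epsilon\tr\rho_\epsilon\leq\det b'=\det b=1+\epsilon+O(\epsilon^2)$. So $\rho_\epsilon$ has a cluster point $\rho'\geq0$ as $\epsilon\to0$. The first order terms of \eqref{det} give
\[
\tr\big(\rho(t-x(s))^{-1}\big)=\tr\big(\rho'(t-y(s))^{-1}\big),
\]
and taking $s=0$ shows that $\tr\rho'=1$. The same argument applies to $h^{-1}$ with $x$ and $y$ interchanged. Lemma \ref{wigner} now proves (1).

(2) Assume $c\neq a$. Composing $h$ with the transpose if necessary, we may suppose that the first alternative holds in (1). Let $w=h(x\oplus c\I)$. By \eqref{join}, $w\prec x\oplus a\I\oplus c\I$, so $w$ has the form \eqref{form}.

For the given $s$, the operator $w(s)=\alpha^*x(s)\alpha$ has the same $n$ nonzero eigenvalues as $x(s)$. Their product shows that $\det(\alpha\alpha^*)=1$, so $\alpha\alpha^*=1$. Choose $s'\in R_h$ with $a(s')=1$ and $c(s')=0$. Then $w(s')$ is the orthogonal sum of $\beta$ and a copy of $x(s')$, and Proposition \ref{eigen} forces $\beta=0$. So $w$ is unitarily equivalent to $x\oplus c\I$.
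\end{proof}

\subsection{The general case}

We next show that the same alternative occurs at every point.

\begin{proposition}\label{normalized}
Suppose that $\dim R\geq3$ and $h$ is normalized. Then either $h(x)\approx x$ for all $x\in K_\infty$, or $h(x)\approx x^t$ for all $x\in K_\infty$.
\end{proposition}

\begin{proof}
Let $n\geq4$, and let $E$ be the affine hull of affinely independent states $c_0,\dots,c_d$ with $d\geq2$. Consider the finite dimensional affine space of pairs $(x,c)$, where $c\in E$ and $x=\sum_ic_i\otimes b_i$ for self-adjoint $b_i\in\M_n$ with $\sum_ib_i=1$. Its intersection $\Sigma$ with $K_n\times K_1$ is compact and convex. It has nonempty interior, since $x\in K_n$ whenever all $b_i\geq0$. Define
\begin{align*}
\Sigma_+&=\{(x,c)\in\Sigma:h(x\oplus c\I)\approx x\oplus c\I\},\\
\Sigma_-&=\{(x,c)\in\Sigma:h(x\oplus c\I)\approx x^t\oplus c\I\}.
\end{align*}
Choose $s_1,s_2\in R_h$ such that $1,s_1,s_2$ are linearly independent on $E$. Then $(x,c)\mapsto(x(s_1),x(s_2))$ maps our affine space onto $(\M_n)_h^2$.

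\emph{The sets $\Sigma_\pm$ are closed.} Let $(x_i,a_i)\to(x,c)$ be a sequence in $\Sigma_+$. Put $w_i=x_i\oplus a_i\I$ and $w=x\oplus c\I$. Each $w_i$ lies in $L_\infty$, so $w$ does too. By the joint continuity of \eqref{form}, the sets $O(w)\cup\bigcup_{i\geq j}O(w_i)$ are compact, and their intersection over $j$ is $O(w)$. Each of them contains $h(w)$ by the continuity of $h$. Hence $h(w)\prec w$. In the same way $h^{-1}(w)\prec w$, so $h(w)\approx w$. For $\Sigma_-$, compose $h$ with the transpose.

\emph{They cover $\Sigma$.} Let $a$ minimize $s_1$ on $K_1\cap E$, and put $s_0=s_1-a(s_1)$. Then $x(s_0)$ is positive on $\Sigma$, so it is positive definite on the interior. For each $c\in E$ there is $s\in R_h$ that vanishes at $a$ and $c$ but not on all of $E$, and $x(s)$ is invertible for a dense open set of $x$.

Irreducibility of $\det(t_0+t_1b+t_2b')$ is a Zariski open condition on pairs of complex matrices $(b,b')$. It holds when $b$ is the diagonal matrix of $n$th roots of unity and $b'$ is the cyclic shift, since the determinant is then $t_0^n-(-t_1)^n-(-t_2)^n$. It therefore holds on a dense open set of self-adjoint pairs. So Lemma \ref{key} applies on a dense subset of $\Sigma$, and $\Sigma=\Sigma_+\cup\Sigma_-$.

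\emph{One of them equals $\Sigma$.} Let $(x,c)\in\Sigma_+\cap\Sigma_-$. By Lemma \ref{closure}, $x^t=\alpha^*x\alpha$ on $\ker c$ for a contraction $\alpha\in\M_n$. Write $\alpha=\gamma u$ with $0\leq\gamma\leq1$ and $u$ unitary. Then $\|\gamma x(s)\gamma\|_2=\|x(s)\|_2$ for $s\in\ker c$, and diagonalizing $\gamma$ shows that $\gamma x(s)\gamma=x(s)$. Hence $x^t=u^*xu$.

The self-adjoint pairs $(b,b')$ that are unitarily equivalent to their transposes form a closed semialgebraic set of codimension at least two. Indeed, the matrices $b$ with a repeated eigenvalue have codimension three. For any other $b$, the products $b'_{12}b'_{23}b'_{31}$ and $b'_{12}b'_{24}b'_{41}$, computed in an eigenbasis of $b$, must both be real. This is a condition of codimension two on $b'$.

Removing the preimage of this set from the interior of $\Sigma$ leaves a connected dense subset of $\Sigma$, on which the closed sets $\Sigma_\pm$ are disjoint. So $\Sigma_+=\Sigma$ or $\Sigma_-=\Sigma$.

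\emph{Conclusion.} An alternative that holds for $(E,n)$ also holds for smaller $E$ and $n$, as we may add copies of $c$ to $x$. The pairs $(E,n)$ form a directed set, so one alternative holds for all of them. Composing with the transpose if necessary, we obtain $h(x\oplus c\I)\approx x\oplus c\I$ for all $n\in\N$, $x\in K_n$ and $c\in K_1$.

Now let $x\in K_\infty$. Choose $c\in W_e(x)$ and put $w_n=x_{[n]}\oplus c\I$. Then $w_n\to x$, and $w_n\prec x$ by Lemma \ref{absorb}. Since $w_n\approx h(w_n)\prec h(x)$, we get $x\prec h(x)$. Since $h(w_n)\in O(x)$ and $h$ is continuous, we also get $h(x)\prec x$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ and $R'$ be unital operator systems with nc state spaces $K$ and $L$, and suppose that $\dim R\geq3$. The homeomorphisms $\Omega(K)\to\Omega(L)$ are exactly the maps
\[
[x]\mapsto\big[x(e)^{-1/2}\,(x\circ\varphi)\,x(e)^{-1/2}\big],\qquad e=\varphi(1),
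\]
where $\varphi:R'\to R$ is a complete order isomorphism, and the maps given by the same formula with $x^t$ in place of $x$ on the right, where $\varphi:R'\to R^\op$ is a complete order isomorphism.
\end{theorem}

\begin{proof}
These maps are homeomorphisms by Proposition \ref{cholesky}. Conversely, given $h$, let $\varphi$ be the order isomorphism from Proposition \ref{projective}. Then $e=\varphi(1)$ is an order unit. Use Proposition \ref{cholesky} to replace $R$ by $R_e$, and use $\varphi$ to identify the order unit spaces underlying $R'$ and $R_e$. Now $h$ is normalized, so Proposition \ref{normalized} applies.

If $h(x)\approx x$ for all $x$, then $K^e_\infty=L_\infty$, because $h$ is onto and both sets are closed and invariant. Thus $R'$ and $R_e$ have the same matrix cones, and $h$ has the first form. In the other case $L_\infty$ is the transpose of $K^e_\infty$, and $h$ has the second form.
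\end{proof}

\section{Classification of operator systems and C*-algebras}\label{sec:class}

In this section we will deduce the remaining theorems and give examples showing that they are sharp. Let $K$ and $L$ be the nc state spaces of $S^\sharp$ and $T^\sharp$, with base points $z$ and $w$.

We first deal with $\dim S\leq1$. A homeomorphism of quasispectra restricts to a homeomorphism $K_1\to L_1$, so $\dim T=\dim S$. The unitizations are then both $\C$ or both $\C^2$. There are two operator systems of dimension one. The base point is an endpoint of the segment $K_1$ if the positive cone is nonzero, and is its midpoint otherwise. So a homeomorphism that preserves $0$ forces $S\cong T$. When starting from a homeomorphism, we may therefore assume that $\dim S\geq2$.

\begin{proof}[Proof of Theorem \ref{C}]
Proposition \ref{cholesky}, composed with the transpose if necessary, gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(3) follows from Theorem \ref{main}. The homeomorphisms associated with $\varphi$ preserve the base point if and only if $z\circ\varphi$ is a multiple of $w$. This is equivalent to $\varphi(T)=S$.
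\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The maps in the statement are homeomorphisms that intertwine the halving maps. Conversely, let $h$ be such a homeomorphism. The only fixed point of the halving map is $[0]$, because $x\prec x/2$ implies $\|x(s)\|\leq\|x(s)\|/2$ for $s\in S$. So $h$ preserves $0$.

Let $\varphi$ and $e=\varphi(1)$ be as in Theorem \ref{main}, scaled so that $z(e)=1$. Then $\varphi(T)=S$. On $K_1$ the halving map is $c\mapsto(c+z)/2$. The intertwining relation therefore reads
\[
\frac{c\circ\varphi|_T}{c(e)+1}=\frac{c\circ\varphi|_T}{2c(e)}\qquad(c\in K_1).
\]
For $c\neq z$ the numerator is nonzero, so $c(e)=1$. Hence $e=1$. Thus $\varphi$ is a unital complete order isomorphism onto $S^\sharp$ or its opposite. It restricts to an isomorphism of $T$ onto $S$ or $S^\op$, and $h$ has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
One direction is clear. For the other, replace $A$ by $A^\op$ if necessary, and let $\varphi:B^\sharp\to A^\sharp$ be a complete order isomorphism from Theorem \ref{C}. With $e=\varphi(1)$, the map $\pi=e^{-1/2}\varphi(\cdot)e^{-1/2}$ is a unital complete order isomorphism of C*-algebras, and hence a *-isomorphism. If $\varphi(B)=A$, then $\pi(B)=A$ because $A$ is an ideal.

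If $A$ and $B$ are unital, then in any case $\pi$ maps $B\oplus\C$ onto $A\oplus\C$. Two one-dimensional direct summands of a C*-algebra are either equal or interchanged by an automorphism. So $A\cong B$.
\end{proof}

\begin{example}
The opposite cannot be excluded. Transposition gives a homeomorphism $\Omega(S)\to\Omega(S^\op)$ that intertwines the halving maps, and there are C*-algebras that are not isomorphic to their opposites \cite{Con}.
\end{example}

\begin{example}
The halving map cannot be omitted from Theorem \ref{B}. Let $S$ and $T$ be the unital operator systems of affine functions on a square and on a convex quadrilateral that is not a parallelogram, each regarded inside the C*-algebra of continuous functions. The cones over two convex quadrilaterals are linearly isomorphic. So $S$ and $T$ are order isomorphic, and hence completely order isomorphic.

Since $S^\sharp=S\oplus\C$ and $T^\sharp=T\oplus\C$, Theorem \ref{C} gives a homeomorphism $\Omega(S)\to\Omega(T)$ that preserves $0$. However, an isomorphism of $T$ onto $S=S^\op$ would preserve the largest positive contraction, which is the unit. It would then induce an affine bijection between the two quadrilaterals.
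\end{example}

\begin{example}
Finite levels do not suffice in Theorems \ref{A} and \ref{B}. Let $S$ and $T$ be the spans of the two real coordinate functions on $[-1,1]^2$ and on the unit disc. Their self-adjoint parts are not isometric, so $T$ is isomorphic to neither $S$ nor $S^\op$. Their matrix cones are zero. Hence $\ccp(S,\M_n)$ and $\ccp(T,\M_n)$ are the unit balls of two norms on $(\M_n)_h^2$ that are invariant under unitary conjugation. For every finite $n$, radial rescaling is an equivariant homeomorphism between them that commutes with $x\mapsto x/2$.
\end{example}

\end{document}
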